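\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{alg}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\norm}[2]{\left\|#1\right\|_{#2}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\List}{List}

\title{Relative-Error Distances Between Probabilistic Context-Free Grammars from Modewise Linear Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of estimating, to relative error, the distance between the distributions that two probabilistic context-free grammars induce on words of length $n$. The two grammars may be unrelated, and their distance may be exponentially small. We give a fully polynomial randomized approximation scheme (FPRAS) for the total variation and Hellinger distances between any two unambiguous grammars, and an FPRAS for the Euclidean distance between any two weighted grammars. In particular, the words of length $n$ on which two unambiguous grammars disagree can be approximately counted and sampled in polynomial time, although it is NP-hard to decide whether the grammars share such a word. The algorithms treat a distribution as a tensor with $n$ modes and compress it one mode at a time, with a random linear map that can be evaluated along any parse tree. For the total variation distance between ambiguous grammars we obtain time $2^{O(\sqrt n\log n)}$ on a fixed alphabet, up to polynomial factors. Polynomial time in that case remains open.
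\end{abstract}

\section{Introduction}

Probabilistic context-free grammars are a standard model for sequences with nested structure, such as sentences, programs and RNA. When a grammar is retrained, simplified or rewritten, one wants to know how far its distribution has moved. On words of length $n$ over an alphabet of size $q$, this asks for the distance between two succinctly described tensors $P$ and $Q$ with $q^n$ entries each.

Sampling estimates the total variation distance $\frac12\norm{P-Q}{1}$ to additive error. It gives no useful answer when the models differ only on rare words, or only slightly on common ones. We therefore ask for \emph{relative} error. An FPRAS returns a number within a factor $1\pm\eps$ of the distance, with probability at least $1-\delta$, in time polynomial in the input length, $n$, $1/\eps$ and $\log(1/\delta)$. The obstacle is cancellation. The two grammars can give almost the same probability to a word while parsing it in entirely different ways.

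\subsection{Prior Work}

Computing the total variation distance exactly is \#P-hard already for product distributions \cite{BGMMPV23}. Feng, Guo, Jerrum and Wang \cite{FGJW} gave an FPRAS for that case. Approximation schemes followed for Markov chains \cite{FLL}, for Bayesian networks of small treewidth \cite{BGMMPV24}, and for mixtures of a constant number of product distributions \cite{FFYZ,Fu}.

The closest result to ours is due to Bhattacharyya, Cormode, Fu and Meel \cite{BCFM}. They use Lewis-weight sampling to obtain an FPRAS for arbitrary mixtures of product distributions, and more generally for smooth structured-decomposable circuits with a common architecture. In that setting a single tree, shared by both models, prescribes how the coordinates are split. A context-free grammar has no such tree, since its splits depend on the word.

For grammars, de la Higuera, Scicluna and Nederhof \cite{HSN} showed that exact computation of the $\ell_1$ and $\ell_2$ distances over words of all lengths leads to undecidable problems. At bounded length, equality of two weighted grammars can be tested in randomized polynomial time \cite{BW,FJKW}. Additive closeness tests are known for probabilistic circuits \cite{PM}. Meel and de Colnet \cite{MdC} gave an FPRAS for the number of words of length $n$ in a context-free language, but subtracting such estimates destroys their relative accuracy. To our knowledge, no FPRAS was known for the total variation, Hellinger or Euclidean distance between two grammars, even unambiguous ones.

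\subsection{Contribution}

We give an FPRAS for all three distances between unambiguous grammars, and for the Euclidean distance with no assumption on ambiguity. For total variation between ambiguous grammars we fall short of polynomial time and give a subexponential algorithm. Our total variation FPRAS and that of \cite{BCFM} cover incomparable classes: theirs allows ambiguity, and ours needs no common tree.

Our starting point is an idea from the work of Haselby, Iwen, Needell, Rebrova and Swartworth \cite{HINRS} on streamed Tucker approximation. They write a measurement of a huge tensor as a composition of maps that each act on one mode. Each map is a direct sum of copies of one small random matrix and inherits its norm-preserving property, so the errors accumulate slowly over the modes. The measurement is linear and oblivious, which is what our problem needs. We can measure $P$ and $Q$ separately, each along its own parse trees, and any cancellation between them takes place exactly in the measurements.

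We use several other known ideas.
\begin{itemize}
\item To keep the output small, we merge each compressed mode into the next one. This gives the tensor-train random projection of Rakhshan and Rabusseau \cite{RR}; see also \cite{Ahle,CDF}. Its moment bound (Lemma~\ref{lem:composition}) is known, and we include the short proof.
\item Substituting random matrices for letters is the method of Bogdanov and Wee \cite{BW} for identity testing. Matrices were used to reduce the variance of permanent estimators in \cite{CRS,MR}.
\item The representation of $|\alpha-\beta|$ by complex powers in Lemma~\ref{lem:scalar}(iii) is the homogeneous kernel map of the intersection kernel \cite{HB,VZ}.
\item The subsampling of blocks at all possible rates in Section~\ref{sec:ambiguous} is adapted from Dell, Lapinskas and Meeks \cite{DLM}.
\end{itemize}
The link between these ideas is that every entrywise complex power of an unambiguous grammar is again a small weighted grammar. The total variation distance is then an integral of squared Euclidean distances that we can measure.

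\subsection{Grammar and Circuit Preliminaries}\label{sec:notation}

Let $\Sigma$ be an alphabet of size $q\ge2$, and let $[n]=\{1,\dots,n\}$. A \emph{tensor} is a function $f:\Sigma^n\to\C$. Norms, products and powers of tensors are taken entrywise, and $\one_R$ is the indicator of a set $R\subseteq\Sigma^n$. For $\operatorname{Re}z>0$ we put $w^z=e^{z\ln w}$ if $w>0$, and $0^z=0$. It is convenient to work with a model that is more general than grammars.

\begin{definition}[Interval circuits]
A \emph{circuit} is a directed acyclic graph. Each gate $g$ has a nonempty \emph{scope} $S\subseteq[n]$ and computes a function $f_g$ on $\Sigma^S$. There are three kinds of gates.
\begin{itemize}
\item A \emph{leaf} has scope $\{i\}$ and computes the indicator $[x_i=\sigma]$ for some $\sigma\in\Sigma$.
\item A \emph{product gate} multiplies two children with disjoint scopes. Its scope is their union.
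\item A \emph{sum gate} computes a linear combination of children that all have its own scope. The coefficients on its wires are called \emph{weights}.
\end{itemize}
The output gate has scope $[n]$. The circuit is a \emph{$k$-interval circuit} if every scope is a union of at most $k$ intervals.
\end{definition}

\begin{definition}[Terms and unambiguity]
A \emph{term} is obtained by starting at the output, following one wire at each sum gate reached and both wires at each product gate reached. Its leaves spell a word in $\Sigma^n$, and its weight is the product of the weights it uses. The circuit is \emph{unambiguous} if every word is spelled by at most one term of nonzero weight.
\end{definition}

By distributivity, the value of a circuit at $x$ is the total weight of the terms that spell $x$.

\paragraph{From grammars to circuits.}
We take grammars in Chomsky normal form with rational rule weights $w(\cdot)$. The weight of a word is the sum, over its parse trees, of the product of the rule weights. For each nonterminal $A$ and $0\le i<j\le n$, create a gate $A_{i,j}$ with scope $\{i+1,\dots,j\}$ by
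\[
A_{j-1,j}=\sum_{A\to\sigma}w(A\to\sigma)\,[x_j=\sigma],\qquad
A_{i,j}=\sum_{A\to BC}\ \sum_{i<h<j}w(A\to BC)\,B_{i,h}\,C_{h,j}\quad(j-i\ge2).
\]
This is a $1$-interval circuit of polynomial size whose terms are the parse trees. It is unambiguous if the grammar is. Setting all leaves to $1$ computes the total weight of $\Sigma^n$. If this total is positive, one more sum gate divides by it and gives the distribution conditioned on length $n$.

\paragraph{Input size.}
Let $L\ge\max\{n,q\}$ be the total bit length of two circuits with rational weights that compute $P$ and $Q$. A gate occurs at most once in a term, because the graph is acyclic and the children of a product have disjoint nonempty scopes. So each circuit has at most $2^L$ terms, and each term uses distinct wires. A term weight therefore has modulus at most $2^L$, and its denominator divides the product of all input denominators, which is at most $2^L$. Consequently
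\begin{equation}\label{eq:size}
\norm{P}{1},\norm{Q}{1}\le4^L,\qquad\text{and}\qquad |P(x)-Q(x)|\ge2^{-L}\ \text{ whenever }P(x)\ne Q(x).
\end{equation}

\subsection{Modewise Measurements and the Main Algorithm}

Given square matrices $B=(B_{i,\sigma})_{i\in[n],\sigma\in\Sigma}$ of a common size, write
\[
f(B):=\sum_{x\in\Sigma^n}f(x)\,B_{1,x_1}B_{2,x_2}\cdots B_{n,x_n}.
\]
Set $m=2n$, and let the matrices $\Omega_{i,\sigma}\in\{\pm1\}^{m\times m}$ have independent uniform entries. Our measurement of $f$ is the first row of $f(\Omega)$, and we put
\begin{equation}\label{eq:Y}
Y(f):=m^{-n}\norm{e_1^Tf(\Omega)}{2}^2 .
\end{equation}
For $\theta\ge0$ let $z(\theta):=\frac12(1+\mathrm{i}\sinh\theta)$.

\begin{alg}[$\ell_1$ distance between unambiguous circuits with nonnegative weights]\label{alg:main}
Let $\Lambda=3L+\lceil\log_2(24/\eps)\rceil$. Repeat the following steps $s=\lceil128\Lambda/\eps^2\rceil$ times, independently.
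\begin{enumerate}
\item Draw $\theta$ uniformly from $[0,\Lambda]$, put $z=z(\theta)$, and draw $\Omega$.
\item Replace every weight $w$ in both circuits by $w^z$. The new circuits compute $P^z$ and $Q^z$.
\item Measure both with the same $\Omega$, subtract, and compute
\[
V:=\frac{2\Lambda}{\pi\cosh\theta}\,Y(P^z-Q^z)
\]
to additive error at most $\eps2^{-L}/8$.
\end{enumerate}
Let $\widehat D$ be the average of the computed values. Return $\widehat D$ if $\widehat D\ge2^{-L}/4$, and return $0$ otherwise.
\end{alg}

\begin{thm}[Summary of the Main Results]\label{thm:main}
Let $P$ and $Q$ be computed by $k$-interval circuits with rational weights and total bit length $L$, and let $\eps,\delta\in(0,1)$. Write $T=\poly(L,1/\eps,\log(1/\delta))$. Each of the following quantities can be estimated within a factor $1\pm\eps$, with probability at least $1-\delta$, in the stated number of bit operations.
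\begin{enumerate}
\item[(a)] $\norm{P-Q}{2}^2$, in time $n^{O(k)}T$.
\item[(b)] $\norm{P-Q}{1}$ and $\|\sqrt P-\sqrt Q\|_2^2$, in time $n^{O(k)}T$, if both circuits are unambiguous and have nonnegative weights.
\item[(c)] $\norm{P-Q}{1}$, in time $(nq)^{O(k\sqrt n)}T$.
\end{enumerate}
In particular, these bounds hold with $k=1$ for context-free grammars on words of length $n$, with or without conditioning on the length.
\end{thm}

\begin{proof}
The tensor $P-Q$ has a $k$-interval circuit with one additional sum gate. The three parts are Theorems~\ref{thm:euclid}, \ref{thm:tv} and~\ref{thm:ambiguous}, respectively.
\end{proof}

\begin{rmk}[No reduction to a common tree]
Deciding whether $\langle P,Q\rangle\ne0$ is NP-hard for unambiguous grammars. To see this, take an instance $(u_i,v_i)_i$ of the bounded Post correspondence problem with bound $r$, which is NP-complete \cite[SR11]{GJ}. The words $i_h\cdots i_1\#u_{i_1}\cdots u_{i_h}$ with $1\le h\le r$ have a small unambiguous grammar, and so do the corresponding words for the $v_i$. The two languages meet, at one of polynomially many lengths, exactly when the instance has a solution. For circuits structured by a common tree, the inner product is computable in polynomial time by the product construction of \cite{PD}. So, unless $\mathrm P=\mathrm{NP}$, our inputs cannot be converted in polynomial time to that form.
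\end{rmk}

\section{Preliminaries}

We first record one fact about random matrices and one about real numbers. We also use the median trick throughout: if an estimate is accurate with probability at least $3/4$, then the median of $O(\log(2/\delta))$ independent copies is accurate with probability at least $1-\delta$.

\subsection{Compressing a Single Mode}

Multiplying a matrix $X$ by $W$ applies a direct sum of copies of $W$ to the columns of $X$. The next bound does not depend on the number of copies.

\begin{lem}[Direct sums of a sign matrix]\label{lem:onemode}
Let $X$ be a complex matrix with $d$ rows, and let $W\in\{\pm1\}^{m\times d}$ be uniformly random. Then $Z=\norm{WX}{F}^2/m$ satisfies
\[
\E Z=\norm{X}{F}^2,\qquad \E Z^2\le(1+2/m)\norm{X}{F}^4 .
\]
\end{lem}

\begin{proof}
The matrix $G=\operatorname{Re}(XX^*)$ is real, symmetric and positive semidefinite, with trace $\norm{X}{F}^2$. A row $\omega^T$ of $W$ contributes
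\[
\norm{\omega^TX}{2}^2=\omega^TG\omega=\tr G+2\sum_{j<l}G_{jl}\,\omega_j\omega_l .
\]
This has mean $\tr G$ and variance $4\sum_{j<l}G_{jl}^2\le2\norm{G}{F}^2\le2(\tr G)^2$. The variable $Z$ is the average of $m$ independent such contributions.
\end{proof}

\subsection{Absolute Values from Complex Powers}

Part (iii) of the next lemma will make our estimator unbiased up to truncation, and part (i) will bound its variance.

\begin{lem}\label{lem:scalar}
For $\alpha,\beta,\theta\ge0$ let $\phi(\theta)=|\alpha^{z(\theta)}-\beta^{z(\theta)}|^2/\cosh\theta$. Then
\[
\text{(i)}\ \ \phi(\theta)\le|\alpha-\beta|,\qquad
\text{(ii)}\ \ \phi(\theta)\le4(\alpha+\beta)e^{-\theta},\qquad
\text{(iii)}\ \ \frac2\pi\int_0^\infty\phi(\theta)\,d\theta=|\alpha-\beta| .
\]
\end{lem}

\begin{proof}
Write $z=z(\theta)$, so that $\operatorname{Re}z=\frac12$ and $2|z|=\cosh\theta$. Part (ii) follows from $|\alpha^z-\beta^z|^2\le2(\alpha+\beta)$ and $\cosh\theta\ge e^\theta/2$.

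For the other parts assume $\alpha\ge\beta$. If $\beta=0$, then $\phi(\theta)=\alpha/\cosh\theta$ and both are immediate. Otherwise let $u=\ln(\alpha/\beta)\ge0$, so that $|\alpha^z-\beta^z|^2=\alpha|1-e^{-zu}|^2$. We have the two bounds
\[
|1-e^{-zu}|\le1+e^{-u/2},\qquad
|1-e^{-zu}|=\Big|z\int_0^ue^{-zv}\,dv\Big|\le2|z|\,(1-e^{-u/2}).
\]
Their product gives $|\alpha^z-\beta^z|^2\le\alpha(1-e^{-u})\cosh\theta$, which is (i).

For (iii), substitute $y=\sinh\theta$, so that $d\theta/\cosh\theta=dy/(1+y^2)$. The characteristic function of the Cauchy distribution gives
\[
\frac2\pi\int_0^\infty\frac{\alpha+\beta-2\sqrt{\alpha\beta}\cos(uy/2)}{1+y^2}\,dy
=\alpha+\beta-2\sqrt{\alpha\beta}\,e^{-u/2}=\alpha-\beta .\qedhere
\]
\end{proof}

\section{Proofs of the Main Results}

Sections~\ref{sec:evaluate} and~\ref{sec:compose} show that the measurement can be computed and that it preserves Euclidean norms. We then analyze Algorithm~\ref{alg:main}. For nonnegative $P$ and $Q$ define
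\[
D:=\norm{P-Q}{1},\qquad
\Phi(\theta):=\frac{\|P^{z(\theta)}-Q^{z(\theta)}\|_2^2}{\cosh\theta},\qquad
D_\Lambda:=\frac2\pi\int_0^\Lambda\Phi(\theta)\,d\theta .
\]
Let $\overline V$ be the average of the $s$ exact values of $V$. We split the error as
\begin{equation}\label{eq:split}
|D-\widehat D|\le\underbrace{|D-D_\Lambda|}_{\text{Term I}}+\underbrace{|D_\Lambda-\overline V|}_{\text{Term II}}+\underbrace{|\overline V-\widehat D|}_{\text{Term III}} .
\end{equation}
These terms are bounded in Section~\ref{sec:terms} and combined in Section~\ref{sec:together}. Section~\ref{sec:ambiguous} treats ambiguous circuits.

\subsection{Measuring a Circuit Gate by Gate}\label{sec:evaluate}

For a grammar, the following procedure is the usual inside algorithm with matrices in place of numbers. Since matrix multiplication is associative, the result does not depend on how a word is parsed.

\begin{lem}\label{lem:evaluate}
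Let $f$ be computed by a $k$-interval circuit with at most $L$ gates and wires, and let the $B_{i,\sigma}$ be $M\times M$ matrices with entries in $\{0,\pm1\}$. Then $f(B)$ can be computed with $O(LM^{4k})$ arithmetic operations. If the weights have rational real and imaginary parts, all intermediate numbers have bit length polynomial in $n$, $\log M$ and the bit length of the circuit.
\end{lem}

\begin{proof}
For $j\in\{0,\dots,n\}$, let \emph{bond} $j$ lie between positions $j$ and $j+1$, and give it an index $b_j\in[M]$. For $S\subseteq[n]$, call bond $j$ \emph{interior} to $S$ if both $j$ and $j+1$ are in $S$. Let $\partial S$ be the set of bonds for which exactly one of them is in $S$. Every scope has $|\partial S|\le2k$. To a gate $g$ with scope $S$ associate the array
\[
T_g\big((b_j)_{j\in\partial S}\big)=\sum_{x\in\Sigma^S}f_g(x)\sum_{(b_j)_{j\text{ interior to }S}}\ \prod_{i\in S}B_{i,x_i}(b_{i-1},b_i).
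\]
At the leaf $[x_i=\sigma]$ this array is $B_{i,\sigma}$. At the output it is $f(B)$. At a sum gate it is the corresponding linear combination of the children's arrays.

Now let $g$ be a product of $g_1$ and $g_2$, with disjoint scopes $S_1$ and $S_2$. The bonds interior to $S_1\cup S_2$ are those interior to $S_1$, those interior to $S_2$, and those in $\partial S_1\cap\partial S_2$. Hence $T_g$ is the sum of $T_{g_1}T_{g_2}$ over the indices of the bonds in $\partial S_1\cap\partial S_2$. This takes $O(M^{4k})$ operations.

Every intermediate number is a signed sum of at most $2^LM^n$ products of weights on distinct wires. This gives the bound on bit length.
\end{proof}

\subsection{Euclidean Norms via Composition}\label{sec:compose}

\begin{lem}[Composing the modewise maps]\label{lem:composition}
Every tensor $f$ satisfies $\E Y(f)=\norm{f}{2}^2$ and $\E Y(f)^2\le3\norm{f}{2}^4$.
\end{lem}

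\begin{proof}
For $0\le i\le n$, let $X_i$ be the matrix with $m$ rows whose column indexed by $v\in\Sigma^{n-i}$ is
\[
m^{-i/2}\sum_{u\in\Sigma^i}f(uv)\,\big(e_1^T\Omega_{1,u_1}\cdots\Omega_{i,u_i}\big)^T .
\]
Then $\norm{X_0}{F}^2=\norm{f}{2}^2$ and $\norm{X_n}{F}^2=Y(f)$. Reshape $X_{i-1}$ into a matrix $X'_{i-1}$ with $mq$ rows by moving the first letter of the column index into the row index. Then
\[
X_i=m^{-1/2}\,W_iX'_{i-1},
\]
where $W_i\in\{\pm1\}^{m\times mq}$ consists of the blocks $\Omega_{i,\sigma}^T$ placed side by side. The matrix $W_i$ is uniform and independent of $X_{i-1}$. Apply Lemma~\ref{lem:onemode} conditionally for $i=n,\dots,1$, and use $(1+2/m)^n=(1+1/n)^n<3$.
\end{proof}

In Section~\ref{sec:ambiguous} we will need norms of restrictions of $f$. Say that $R\subseteq\Sigma^n$ is \emph{given with width $w$} if we are given matrices $A_{i,\sigma}\in\{0,1\}^{w\times w}$ such that $\one_R(x)$ is the $(1,1)$ entry of $A_{1,x_1}\cdots A_{n,x_n}$. The set $\Sigma^n$ has width $1$.

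\begin{thm}[Euclidean norms]\label{thm:euclid}
Let $f$ be computed by a $k$-interval circuit with rational weights and bit length $L$, and let $R$ be given with width $w$. Then $\norm{f\one_R}{2}^2$ can be estimated within a factor $1\pm\eps$, with probability at least $1-\delta$, in time $(nw)^{O(k)}\poly(L,1/\eps,\log(1/\delta))$.
\end{thm}

\begin{proof}
Put $B_{i,\sigma}=A_{i,\sigma}\otimes\Omega_{i,\sigma}$. The upper left $m\times m$ block of $f(B)$ is $(f\one_R)(\Omega)$. So Lemma~\ref{lem:evaluate} computes $Y(f\one_R)$ exactly. By Lemma~\ref{lem:composition}, this variable has the right mean and has variance at most $2\norm{f\one_R}{2}^4$. By Chebyshev's inequality, the average of $\lceil8/\eps^2\rceil$ independent copies is accurate with probability at least $3/4$. The median trick finishes the proof.
\end{proof}

\subsection{Bounding the Three Error Terms}\label{sec:terms}

In this subsection and the next, both circuits are unambiguous and have nonnegative weights. We first justify step~2 of Algorithm~\ref{alg:main}, which is the only place where unambiguity is used. Replacing each weight $w$ by $w^z$ raises the weight of each term to the power $z$. Each word has at most one term of nonzero weight, so the new circuits compute $P^z$ and $Q^z$.

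Summing Lemma~\ref{lem:scalar} over all words and using \eqref{eq:size} gives
\begin{equation}\label{eq:Phi}
0\le\Phi(\theta)\le D,\qquad \Phi(\theta)\le8\cdot4^Le^{-\theta},\qquad \frac2\pi\int_0^\infty\Phi(\theta)\,d\theta=D .
\end{equation}

\begin{lem}[Term I]\label{lem:I}
We have $0\le D-D_\Lambda\le\eps2^{-L}/4$.
\end{lem}

\begin{proof}
By \eqref{eq:Phi}, $D-D_\Lambda=\frac2\pi\int_\Lambda^\infty\Phi\le6\cdot4^Le^{-\Lambda}$. Our choice of $\Lambda$ gives $e^\Lambda\ge2^\Lambda\ge24\cdot8^L/\eps$.
\end{proof}

\begin{lem}[Term II]\label{lem:II}
With probability at least $3/4$ we have $|D_\Lambda-\overline V|\le\eps D/4$.
\end{lem}

\begin{proof}
If $D=0$, then $V=0$ always. Suppose $D>0$. Conditionally on $\theta$, Lemma~\ref{lem:composition} shows that $V$ has mean $\frac{2\Lambda}{\pi}\Phi(\theta)$ and second moment at most $3\big(\frac{2\Lambda}{\pi}\Phi(\theta)\big)^2$. Thus $\E V=D_\Lambda$. Since $\Phi\le D$,
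\[
\E V^2\le3\Big(\frac{2\Lambda}\pi\Big)^2\frac1\Lambda\int_0^\Lambda\Phi(\theta)^2\,d\theta
\le\frac{6\Lambda}{\pi}\,D\,D_\Lambda\le2\Lambda D^2 .
\]
Chebyshev's inequality bounds the failure probability by $32\Lambda/(s\eps^2)\le1/4$.
\end{proof}

The imaginary part of $z$ may be exponentially large, which is how the algorithm detects exponentially small differences between $P(x)$ and $Q(x)$. The variance pays only for the logarithm of this range. The running time does too, by the following lemma, which is proved in Appendix~\ref{app:rounding}.

\begin{lem}[Term III]\label{lem:III}
Let $\tau$ be a positive integer. For every $\theta\in[0,\Lambda]$ and every $\Omega$, the numbers $Y(P^{z(\theta)}-Q^{z(\theta)})$ and $V$ can be computed to additive error $2^{-\tau}$ in time $n^{O(k)}\poly(L,\Lambda,\tau)$. Only the first $\poly(L,\Lambda,\tau)$ binary digits of $\theta/\Lambda$ are read.
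\end{lem}

\subsection{Assembling the Approximation Scheme}\label{sec:together}

\begin{thm}[Total variation and Hellinger distances]\label{thm:tv}
Let $P$ and $Q$ be computed by unambiguous $k$-interval circuits with nonnegative rational weights. Then $\norm{P-Q}{1}$ and $\|\sqrt P-\sqrt Q\|_2^2$ can each be estimated within a factor $1\pm\eps$, with probability at least $1-\delta$, in time $n^{O(k)}\poly(L,1/\eps,\log(1/\delta))$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:III}, Algorithm~\ref{alg:main} runs in the stated time using fair random bits, and Term III is always at most $\eps2^{-L}/8$.

If $D=0$, then $\overline V=0$, so $\widehat D<2^{-L}/4$ and the output is $0$. Otherwise $D\ge2^{-L}$ by \eqref{eq:size}. Then \eqref{eq:split} and Lemmas~\ref{lem:I} and~\ref{lem:II} show that, with probability at least $3/4$,
\[
|D-\widehat D|\le\Big(\frac14+\frac14+\frac18\Big)\eps D=\frac58\,\eps D .
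\]
In that event $\widehat D\ge3D/8>2^{-L}/4$, so the output is $\widehat D$. The median trick gives the claim for $\norm{P-Q}{1}$.

Now let $H=\|\sqrt P-\sqrt Q\|_2^2$. If $P(x)\ne Q(x)$ for some $x$, then \eqref{eq:size} gives
\[
H\ge\frac{(P(x)-Q(x))^2}{(\sqrt{P(x)}+\sqrt{Q(x)})^2}\ge h:=2^{-4L-2}.
\]
Average $\lceil32/\eps^2\rceil$ independent copies of $Y(\sqrt P-\sqrt Q)$. By Lemma~\ref{lem:composition}, the average is within $\eps H/4$ of $H$ with probability at least $3/4$. Compute it to additive error $\eps h/8$, using Lemma~\ref{lem:III} with $\theta=0$. Replace a result below $h/4$ by $0$, and conclude as before.
\end{proof}

\begin{corollary}[Counting and sampling disagreements]
In the setting of Theorem~\ref{thm:tv}, suppose $P\ne Q$. In time $n^{O(k)}\poly(L,1/\eps)$ one can draw a word whose law is within total variation distance $\eps$ of $|P-Q|/\norm{P-Q}{1}$. In particular, the words of length $n$ generated by exactly one of two unambiguous grammars admit an FPRAS and, when there are any, a polynomial-time almost uniform sampler.
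\end{corollary}

\begin{proof}
To restrict a circuit to the words with a given prefix, multiply each inconsistent leaf by the weight $0$. This preserves the hypotheses of Theorem~\ref{thm:tv}. Choose the letters one at a time, with probabilities proportional to estimates of the $\ell_1$ norms of $P-Q$ on the $q$ possible extensions. Use accuracy $\eps'=\eps/(4n)$ and failure probability $\eps/(2nq)$ for each estimate. If all estimates at a step are zero, choose any letter.

When the estimates at a step are accurate, each letter receives at least $(1-\eps')/(1+\eps')\ge1-2\eps'$ times its correct conditional probability. A step-by-step coupling with the exact sampler therefore fails with probability at most $2n\eps'+\eps/2=\eps$. For the last claim give every rule weight $1$, so that $|P-Q|$ is the indicator of the symmetric difference.
\end{proof}

\subsection{Ambiguous Circuits via Kronecker-Structured Subsampling}\label{sec:ambiguous}

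For an ambiguous circuit, raising the weights to a power no longer raises the tensor to that power. Instead we first apply a Kronecker product of sampling maps, so that a typical word becomes large enough to be found with Euclidean measurements.

\begin{thm}\label{thm:ambiguous}
Let $P$ and $Q$ be computed by arbitrary $k$-interval circuits with rational weights. Then $\norm{P-Q}{1}$ can be estimated within a factor $1\pm\eps$, with probability at least $1-\delta$, in time $(nq)^{O(k\sqrt n)}\poly(L,1/\eps,\log(1/\delta))$.
\end{thm}

Write $f=P-Q$ and $D=\norm{f}{1}$. We may assume $\eps\ge q^{-n}$, since otherwise there is time to enumerate all words. Split $[n]$ into $t=\lceil\sqrt n\rceil$ consecutive nonempty blocks of length at most $t$. Write $x^1,\dots,x^t$ for the blocks of a word $x$. Each block takes at most $N=q^t$ values. Put
\[
\gamma=\frac{\eps}{56},\qquad \eta=\frac{\gamma^2}{4^{t+1}},\qquad K=\Big\lceil\frac3\eta\Big\rceil,\qquad
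\mathcal A=\big\{0,1,\dots,\lceil\log_2(tN/\gamma)\rceil\big\}^t .
\]
For $\ba\in\mathcal A$, let $R_{\ba}=R^1\times\dots\times R^t$, where $R^j$ contains each value of block $j$ independently with probability $2^{-a_j}$. Every word lies in $R_{\ba}$ with probability $p_{\ba}:=2^{-(a_1+\dots+a_t)}$.

\begin{lem}[Listing the large entries]\label{lem:list}
There is a randomized procedure $\List$ that takes a product set $R=R^1\times\dots\times R^t$ and returns at most $K$ words of $R$, in time $(nN)^{O(k)}\poly(L,K)$. With probability at least $1/2$ it returns every $x\in R$ with $f(x)\neq0$ and $f(x)^2\ge\eta\norm{f\one_R}{2}^2$.
\end{lem}

\begin{proof}
The set $R$ can be given with width $N$. The state records the part of the current block read so far. At the end of block $j$ it returns to state $1$ if the block lies in $R^j$, and has no transition otherwise. Fixing a prefix only deletes transitions. So Theorem~\ref{thm:euclid} estimates the \emph{mass} of any prefix $u$, meaning the sum of $f(x)^2$ over the words $x\in R$ that begin with $u$.

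Start from the empty prefix. At each of $n$ steps, extend the retained prefixes by every letter, estimate their masses within a factor $1\pm\frac12$, and retain the $K$ with the largest estimates (or all, if there are fewer). Return the final words that lie in $R$. There are at most $nqK$ estimates, and we make them all accurate with probability at least $1/2$.

Suppose they are accurate, and that $F=\norm{f\one_R}{2}^2>0$. Every prefix of a word as in the statement has estimate at least $\eta F/2$. Any prefix with such an estimate has mass at least $\eta F/3$. So at most $3/\eta\le K$ prefixes of a given length have such an estimate, and all of them are retained.
\end{proof}

Define $\pi_{\ba}(x):=\pr\big[x\in\List(R_{\ba})\mid x\in R_{\ba}\big]$. This conditional experiment can be simulated by drawing the sets $R^j$ and inserting $x^j$ into each $R^j$.

\begin{lem}[Most words are found at some rate]\label{lem:cover}
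Suppose $D>0$, and let $\mu=|f|/D$. For all $x$ outside a set of $\mu$-measure at most $2\gamma$, there is an $\ba\in\mathcal A$ with $\mu(x)\le2^tp_{\ba}$ and $\pi_{\ba}(x)\ge1/4$.
\end{lem}

\begin{proof}
Let $c_j(x)=\mu(x^j\mid x^1,\dots,x^{j-1})$, taken to be $0$ if the condition has probability zero. Then $\mu(x)=\prod_jc_j(x)$. For $x$ in the support of $\mu$, choose $a_j=\lceil\log_2(1/c_j(x))\rceil$. Then
\[
c_j(x)/2\le2^{-a_j}\le c_j(x),
\]
and so $\mu(x)\le2^tp_{\ba}$. Each block has at most $N$ values, so the event $c_j(x)<\gamma/(tN)$ has measure at most $\gamma/t$. Hence $\ba\in\mathcal A$ outside a set of measure at most $\gamma$.

For $I\subseteq[t]$, let $\mu(x^I)$ be the marginal probability of the blocks of $x$ indexed by $I$. Given $x\in R_{\ba}$, a word $y$ lies in $R_{\ba}$ with probability $\prod_{j:\,y^j\ne x^j}2^{-a_j}$. Group the words $y$ by the set $I$ of blocks on which they agree with $x$. This gives
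\begin{equation}\label{eq:J}
\E\left[\frac{\norm{f\one_{R_{\ba}}}{1}}{|f(x)|}\ \middle|\ x\in R_{\ba}\right]
\le J(x):=\frac1{\mu(x)}\sum_{I\subseteq[t]}\mu(x^I)\prod_{j\notin I}c_j(x).
\end{equation}

Fix $I$ and $x^I$, and sum $\prod_{j\notin I}c_j(x)$ over the remaining blocks, starting with the last. Each $c_j$ depends only on $x^1,\dots,x^j$ and sums to at most $1$ over $x^j$, so the total is at most $1$. Summing against $\mu(x^I)$ and then over $I$ shows that $\E_{x\sim\mu}J(x)\le2^t$. By Markov's inequality, $J(x)\le2^t/\gamma$ outside a further set of measure at most $\gamma$.

Take $x$ in the support and outside both exceptional sets. By \eqref{eq:J} and Markov's inequality, with conditional probability at least $1/2$,
\[
\norm{f\one_{R_{\ba}}}{2}\le\norm{f\one_{R_{\ba}}}{1}\le\frac{2^{t+1}}{\gamma}|f(x)|=\eta^{-1/2}|f(x)| .
\]
Lemma~\ref{lem:list} now gives $\pi_{\ba}(x)\ge1/4$.
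\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ambiguous}]
We first show that, given an upper bound $Z\ge D$ with $Z>0$, we can estimate $D$ to additive error $\eps Z/8$. Call $\ba\in\mathcal A$ \emph{admissible} for $x$ if $|f(x)|\le2^tZp_{\ba}$. This can be checked exactly. Let $\Pi(x)$ be the sum of $\pi_{\ba}(x)$ over the admissible $\ba$. Draw $R_{\ba}$ and run $\List$ for every $\ba\in\mathcal A$, and consider
\[
X=\sum_{\ba\in\mathcal A}\ \sum_{\substack{x\in\List(R_{\ba})\\ \ba\text{ admissible for }x}}\frac{|f(x)|}{p_{\ba}\max\{\Pi(x),1/4\}} .
\]
Then $0\le X\le UZ$, where $U=2^{t+2}K|\mathcal A|$. Since $x\in\List(R_{\ba})$ with probability $p_{\ba}\pi_{\ba}(x)$,
\[
\E X=\sum_x|f(x)|\,\frac{\Pi(x)}{\max\{\Pi(x),1/4\}}\in\big[(1-2\gamma)D,\ D\big].
\]
For the lower bound, note that the vector $\ba$ supplied by Lemma~\ref{lem:cover} is admissible because $Z\ge D$. The case $D=0$ is trivial.

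Let $\delta'\in(0,1)$. By Hoeffding's inequality, the average $\overline X$ of $O(U^2\gamma^{-2}\log(2/\delta'))$ independent copies is within $\gamma Z$ of $\E X$, except with probability $\delta'$. In that event $|\overline X-D|\le3\gamma Z$ and $\overline X\le2Z$.

The numbers $\Pi(x)$ are not known, so we estimate them for each listed word. Simulate each $\pi_{\ba}(x)$ to additive error $\gamma/(4|\mathcal A|)$, using fresh randomness. By Hoeffding's inequality and a union bound, $\poly(U,1/\gamma,\log(1/\delta'))$ calls to $\List$ make all these estimates accurate, except with probability $\delta'$. Each value $\max\{\Pi(x),1/4\}$ is then known within a factor $1\pm\gamma$. The resulting average $\widehat X$ satisfies $|\widehat X-\overline X|\le2\gamma\overline X\le4\gamma Z$. Therefore
\begin{equation}\label{eq:additive}
|\widehat X-D|\le7\gamma Z=\eps Z/8 .
\end{equation}

Now start from $Z=2^{2L+1}$, which is an upper bound by \eqref{eq:size}. If $\widehat X\ge3Z/8$, return $\widehat X$. In this case \eqref{eq:additive} gives $D\ge Z/4$, so the error is at most $\eps D/2$. Otherwise \eqref{eq:additive} gives $D<Z/2$, and we repeat with $Z/2$ in place of $Z$. If $Z$ falls below $2^{-L}$, then $D=0$ by \eqref{eq:size}, and we return $0$. There are at most $3L+2$ rounds, so $\delta'=\delta/(6L+4)$ suffices.

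Finally, $\eps\ge q^{-n}$ implies $|\mathcal A|\le(nq)^{O(\sqrt n)}$. Also $N=q^{O(\sqrt n)}$ and $K=O(4^t/\eps^2)$. The running time follows from Lemma~\ref{lem:list}.
\end{proof}

\begin{rmk}[What remains open]
We do not know whether the total variation distance between two ambiguous grammars has an FPRAS. Our guarantees also concern bounded lengths only. Adding the estimates for lengths $1,\dots,n$ approximates the $\ell_1$ distance on all words of length at most $n$. A relative guarantee over all lengths would decide whether two grammars define the same distribution (see \cite{FJKW,HSN}), and we make no claim about that problem.
\end{rmk}

\appendix
\section{Proof of Lemma~\ref{lem:III}}\label{app:rounding}

Every nonzero weight $w$ lies in $[2^{-L},2^L]$. For $\theta\in[0,\Lambda]$ we therefore have
\[
|w^{z(\theta)}|\le2^L,\qquad \Big|\frac{d}{d\theta}w^{z(\theta)}\Big|\le L\,2^Le^\Lambda .
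\]
So $\poly(L,\Lambda,b)$ digits of $\theta/\Lambda$ determine $w^{z(\theta)}$ to within $2^{-b-1}$. The phase $\frac12\sinh\theta\,\ln w$ has modulus at most $Le^\Lambda$, and it can be reduced modulo $2\pi$ using polynomially many digits of $\pi$. Standard algorithms for the elementary functions \cite{Brent} then give, in time $\poly(L,\Lambda,b)$, a number with dyadic real and imaginary parts within $2^{-b}$ of $w^{z(\theta)}$. Zero weights are kept equal to zero.

Run the procedure of Lemma~\ref{lem:evaluate} exactly on these approximate weights. A term has at most $L$ factors, each of modulus at most $2^{L+1}$ before and after the approximation. Its weight thus has modulus at most $2^{L(L+1)}$ and changes by at most $L\,2^{L(L+1)-b}$. Each entry of $(P^z-Q^z)(\Omega)$ is a sum of at most $2^{L+1}$ term weights, each multiplied by an integer of modulus at most $m^n$. Since $m=2n\le2L$, every entry has modulus at most $2^{O(L^2)}$ and changes by at most $2^{O(L^2)-b}$. By \eqref{eq:Y}, bounds of the same form hold for $Y(P^z-Q^z)$.

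The factor $2\Lambda/(\pi\cosh\theta)$ and its derivative in $\theta$ are both at most $\Lambda$ in modulus. It can therefore also be computed to within $2^{-b}$ from polynomially many digits. Taking $b$ to be a sufficiently large constant multiple of $L^2+\Lambda+\tau$ makes both total errors at most $2^{-\tau}$. \qed

\end{document}
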